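\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\jD}{\langle D\rangle}

\title{Forced waves in the presence of saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $iu_t-Pu=f$ for a self-adjoint 0th order pseudodifferential operator $P$ on a closed surface, assuming only that the flow at fiber infinity is $\Omega$-stable. Fixed points and saddle connections are allowed, so an escape function need not exist. We find the necessary and sufficient spectral condition for convergence to a limiting profile, obtain the exact rate of convergence in a range of Sobolev spaces, and describe the singularities of the profile.
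\end{abstract}

\maketitle

\section{Introduction}

Colin de Verdi\`ere and Saint-Raymond \cite{SC} modelled the formation of internal wave attractors by a forced evolution equation for an operator of order zero. Dyatlov and Zworski \cite{DZ} analysed the model using radial estimates, for Morse--Smale flows without fixed points, and showed that the limiting profile is a Lagrangian distribution. Colin de Verdi\`ere \cite{C} proved convergence to a profile, and located its wave front set, whenever the principal symbol has a homogeneous \emph{escape function}. He also showed that this covers all Morse--Smale flows on surfaces. To our knowledge it remains the weakest hypothesis under which such a theorem is known. Later work deals with scattering \cite{Wa1}, viscosity \cite{GZ,FW} and domains with boundary \cite{DWZ,Li}.

In this paper we allow saddle connections. They are a codimension one phenomenon, so one expects to meet them when the forcing frequency is varied. A connection can carry a wave to arbitrarily high frequencies and then bring it back. In that case there is no escape function, and the threshold conditions in the radial estimates at its two ends are incompatible. We overcome this with an estimate which propagates a small amount of regularity through a saddle on the forbidden side of the threshold.

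The mechanism is the uncertainty principle, which prevents a wave from staying at a saddle. For potentials of order zero this was shown by Herbst--Skibsted \cite{HS} and by Hassell--Melrose--Vasy \cite{HMV}; the latter paper also proves iterated regularity along unstable manifolds. Our estimate at high regularity adapts an idea of Dyatlov \cite{Dy} from normally hyperbolic trapping. The global scheme is that of Melrose \cite{Me} and of \cite{DZ}.

\subsection{The main results}

Let $M$ be a closed surface and consider
\begin{equation}\label{eq}
(i\partial_t-P)u(t)=f,\qquad u(0)=0,\qquad f\in C^\infty(M).
\end{equation}
We write $\|\cdot\|_s$ for the norm in $H^s=H^s(M)$, put $H^{s-}:=\bigcap_{s'<s}H^{s'}$, and define
\[
\cN_\omega:=\Big\{e\in\bigcup_{s>-1/2}H^s:\ (P-\omega)e=0\Big\},\qquad \cN:=\cN_0 .
\]
The dynamical terms used below are defined in \S\ref{s:ass}.

\begin{theo}\label{t:1}
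Assume \eqref{assP}, \eqref{assX} and $\cN=\{0\}$. There is $\sigma_0\in(0,\infty]$ such that for every $f\in C^\infty(M)$ the limit $u_\infty:=-(P-i0)^{-1}f$ exists in $H^{-\frac12-}$ and, for $t\ge1$ and $0<\sigma<\sigma_0$,
\begin{equation}\label{dec}
u(t)=u_\infty+b(t)+\epsilon(t),\qquad \|b(t)\|_0\le C,\qquad
\|\epsilon(t)\|_{-\frac12-\sigma}\le C_\sigma t^{-\sigma}.
\end{equation}
Here $b(t)=e^{-itP}P^{-1}(1-\varphi(P))f$, where $\varphi\in C_c^\infty(\mathbb R;[0,1])$ equals $1$ near $0$ and has sufficiently small support. Moreover:
\begin{enumerate}
\item $\|u(t)\|_0^2=c_ft+o(t)$ with $c_f:=2\Im\langle f,u_\infty\rangle$. If $c_f>0$ then, as $t\to\infty$,
\[
\|\epsilon(t)\|_{-\frac12-\sigma}\asymp t^{-\sigma}\quad(0<\sigma<\sigma_0),\qquad
\|u(t)\|_s\asymp t^{s+\frac12}\quad(s>-\tfrac12).
\]
\item $\WF(u_\infty)\subset\Gamma^+$, and for some $\beta>0$ the profile $u_\infty$ is in $H^{\beta-\frac12}$ microlocally away from the sinks.
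\item If the flow is Morse--Smale and $K$ is a positive saddle, then microlocally near every point of $\Lambda_K$ the profile is a Lagrangian distribution in $I^{-m}(M;\Lambda_K)$, for all $m<r_K/2$.
\end{enumerate}
\end{theo}

The next theorem shows that the hypothesis on $\cN$ reduces to the usual one in the previously known cases, that it is necessary, and that saddle connections produce new effects.

\begin{theo}\label{t:2}
Assume \eqref{assP} and \eqref{assX}.
\begin{enumerate}
\item Suppose that there is no retrograde connection, as is the case for every Morse--Smale flow. Then $\cN=\ker_{L^2}P$ is a finite dimensional subspace of $C^\infty(M)$, and $\sigma_0=\infty$ in Theorem~\ref{t:1}.
\item If $e\in\cN\cap H^{\beta-\frac12}$, $0<\beta\le\frac12$, and $\langle f,e\rangle\ne0$, then $u(t)$ is unbounded in $\mathcal D'(M)$ and $\limsup_{t\to\infty}t^{-1-2\beta}\|u(t)\|_0^2>0$.
\item There are $P_1,P_2$ satisfying \eqref{assP}, \eqref{assX} on $\mathbb T^2$ with the following properties. For $P_1$, zero is not an eigenvalue but $\cN\neq\{0\}$. For $P_2$, $\cN=\{0\}$ but for some $f$ the last bound in \eqref{dec} fails for every $\sigma>1$.
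\end{enumerate}
\end{theo}

\noindent\textbf{Remarks.}
1. In the setting of \cite{DZ} the profile is the same as there, so it lies in $I^0(M;\Gamma^+)$. Theorem~\ref{t:1} then replaces $\epsilon(t)\to0$ by the exact rate in every $H^s$, $s<-\frac12$. When an escape function exists, linear growth of the energy is in \cite{SC,C}, and upper bounds with a loss in the exponent are accessible by the methods of \cite{JMP}. See also \cite{Wa2} for endpoint radial estimates. Lagrangian regularity was previously known near those components of $\Gamma^+$ which come from closed orbits \cite{DZ,C}.

\noindent
2. Without retrograde connections an eigenvalue at $0$ is harmless. Let $\Pi$ be the orthogonal projector onto $\cN$. If $(P+\Pi)e=0$, pairing with $\cN$ gives $\Pi e=0$ and $Pe=0$. So Theorem~\ref{t:1} applies to $P+\Pi$ and $(1-\Pi)f$, and it describes $u(t)+it\Pi f$.

\noindent
3. Statements \eqref{dec} and (1), with $\sigma_0=\infty$, also hold in every dimension under the hypotheses of \cite{C}; see the end of \S\ref{s:proofs}. We do not treat closed chains of connections or nonhyperbolic closed orbits, and we do not find the best $\sigma_0$ for retrograde connections.

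\subsection{Assumptions on $P$}\label{s:ass}

As in \cite{DZ}, we fix a smooth density on $M$ and require that
\begin{equation}\label{assP}
P=P^*\in\Psi^0(M),\quad p:=\sigma(P)\text{ is homogeneous of degree }0,\quad dp|_{p^{-1}(0)}\ne0 .
\end{equation}
We choose a metric having this volume density and put $\jD:=(1-\Delta)^{1/2}$. Conic subsets of $T^*M\setminus0$ are identified with subsets of $S^*M$, and functions homogeneous of degree $0$ with functions on $S^*M$. The field $|\xi|H_p$ descends to a field $X$ on $S^*M$, tangent to the surface $\Sigma:=\{p=0\}\subset S^*M$, which we take to be nonempty.

Fixed points and closed orbits of $X|_\Sigma$ are called \emph{critical elements}. We assume that
\begin{equation}\label{assX}
\text{the flow of $X$ on $\Sigma$ is $\Omega$-stable,}
\end{equation}
by which we mean the following:
\begin{itemize}
\item there are finitely many critical elements and all are hyperbolic, so that each is a sink, a source or a saddle point;
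\item the $\alpha$- and $\omega$-limit sets of each trajectory are critical elements;
\item there is no closed chain of saddle connections (in particular no homoclinic loop).
\end{itemize}
The flow is Morse--Smale if it has no saddle connections at all.

Put $a:=H_p|\xi|\in C^\infty(S^*M)$. The time average of $a$ over a critical element is nonzero (Lemma~\ref{l:sign}), and we call the element \emph{positive} or \emph{negative} accordingly. Sinks are positive, sources are negative, and saddles can have either sign. A connection from a positive saddle to a negative one is \emph{retrograde}. The term comes from contact topology \cite{Gi}: $X$ directs the characteristic foliation of $\Sigma$.

An escape function is a function $k$, homogeneous of degree $1$, with $H_pk>0$ on $p^{-1}(0)$. On a bicharacteristic over a retrograde connection, $|\xi|$ tends to $0$ at both ends. Hence such a connection rules out an escape function.

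Call a critical element \emph{reachable} if it is positive or is the end of a chain of trajectories starting at a positive element. Let $\Gamma^+$ be the union of the unstable manifolds of the reachable elements. For a positive saddle $K$ let $\Lambda_K$ be the cone over its unstable manifold. It is Lagrangian, since away from $K$ it is spanned by $H_p$ and $\xi\partial_\xi$. Finally put $r_K:=\lambda(K)/a(K)$, where $\lambda(K)$ is the positive eigenvalue of the linearization of $X$ at $K$.

\subsection{An example}\label{s:exa}

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ let
\begin{equation}\label{exa}
\begin{gathered}
Y:=-2\sin x_1\cos x_2\,\partial_{x_1}+\sin x_2\,\partial_{x_2},\qquad
L:=\tfrac1i(Y+\tfrac12\operatorname{div}Y),\\
P_0:=\jD^{-1/2}L\jD^{-1/2},\qquad p=\xi(Y)/|\xi| .
\end{gathered}
\end{equation}
The zeros of $Y$ are $(\pi,0)$, $(0,0)$, $(0,\pi)$, $(\pi,\pi)$. They are nondegenerate, so \eqref{assP} holds. Every other trajectory of $Y$ goes from one of them to a later one in this list. This is immediate on the circles $\sin x_1\sin x_2=0$, and elsewhere it follows from the first integral $\tan(x_1/2)\sin^2x_2$.

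On $\Sigma$ the flow of $X$ is the lift of the flow of $Y$. At each zero the linearization of $Y$ is $\operatorname{diag}(\lambda_1,\lambda_2)$ with $|\lambda_1|=2$, $|\lambda_2|=1$. The circle over that zero lies in $\Sigma$ and contains four fixed points $\pm dx_1,\pm dx_2$, alternately attracting and repelling within the circle. At $\pm dx_1$ we have $a=-\lambda_1$ and the eigenvalues of $X|_\Sigma$ are $\lambda_2$ and $\lambda_1-\lambda_2$. At $\pm dx_2$ the indices are exchanged. Thus \eqref{assX} holds. The point $dx_1$ is a positive saddle over $(0,0)$ and a negative saddle over $(0,\pi)$, and the two are joined by retrograde connections in $\{x_1=0,\ \xi_2=0\}$.

\section{Geometric structure of the flow}

In this section we construct the weights and coordinates used in the estimates.

\subsection{Ordering of the critical elements}

\begin{lemm}\label{l:sign}
For a suitable smooth density on $\Sigma$ we have $\operatorname{div}X=-a$. The average of $a$ is nonzero on each critical element, positive on sinks and negative on sources.
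\end{lemm}
\begin{proof}
With $\rho=|\xi|$, the Liouville measure on $p^{-1}(0)$ is $\rho\,d\rho$ times a density on $\Sigma$. It is invariant under $H_p=\rho^{-1}X+a\partial_\rho$, which gives the identity and the signs at sinks and sources. At a fixed point $H_p=a\partial_\rho$, and $H_p\neq0$ by \eqref{assP}.
\end{proof}

By \eqref{assX} we can number the critical elements $K_1,\dots,K_n$ so that every other trajectory goes from some $K_i$ to some $K_j$ with $i<j$. We do this so that the unreachable elements come first and the sinks come last. Let $J$ be the largest index of a negative element. Then the $K_j$ with $j>J$ are positive, and a positive $K_j$ with $j<J$ is a saddle. If there is no retrograde connection, then $K_1,\dots,K_J$ are all negative.

\begin{lemm}\label{l:lyap}
There are $\delta>0$, $\ell\in C^\infty(S^*M;[1,n])$ and positive smooth functions $\rho_\pm$, homogeneous of degree $1$, such that $\ell=j$ on $K_j$, $X\ell>0$ on $\Sigma\setminus\bigcup K_j$, and on $\cE:=\{|p|\le2\delta\}$,
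\begin{equation}\label{lyap}
\begin{aligned}
X\ell&>0&&\text{where }\operatorname{dist}(\ell,\mathbb Z)\ge\tfrac14,\\
\pm H_p\rho_\pm&>0&&\text{where }|\ell-j|\le\tfrac34,\text{ if $K_j$ has sign $\pm$.}
\end{aligned}
\end{equation}
\end{lemm}
\begin{proof}
The $K_j$ form a Morse decomposition. So for $1\le j<n$ the set $A=\bigcup_{i>j}W^u(K_i)$ is an attractor, with dual repeller $A^*=\bigcup_{i\le j}W^s(K_i)$ \cite[Chapter II]{Co}. Take $h\in C^\infty(\Sigma;[0,1])$ equal to $1$ near $A$ and to $0$ near $A^*$. Off $A\cup A^*$ the function
\[
\tau:=\int_{-\infty}^0h\circ e^{tX}dt-\int_0^\infty(1-h)\circ e^{tX}dt
\]
is smooth, satisfies $X\tau=1$, and tends to $+\infty$ at $A$ and to $-\infty$ at $A^*$. Let $\chi$ increase from $0$ to $1$, with $\chi'\in C_c^\infty(\mathbb R)$ positive on $[0,1]$. If $c_k>0$ decay fast enough and sum to $1$, then $\ell_j:=\sum_{k\in\mathbb Z}c_k\chi(\tau-k)$ extends smoothly to $\Sigma$. It equals $1$ on $A$ and $0$ on $A^*$, and $X\ell_j>0$ elsewhere. Let $\ell$ be an extension of $1+\sum\ell_j$.

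By Lemma~\ref{l:sign} there is $\phi\in C^\infty(S^*M)$ such that $a+X\phi$ is, on each $K_j$, a constant with the sign of $K_j$. Put $\rho_\pm:=e^{\phi\pm C\ell}|\xi|$, so that $\pm|\xi|H_p\log\rho_\pm=\pm(a+X\phi)+CX\ell$. For large $C$ we get \eqref{lyap} on $\Sigma$, and hence on $\cE$ for small $\delta$.
\end{proof}

We put $U_j:=\{\ell<j+\frac34\}$, so that $U_0=\emptyset$ and $U_n=S^*M$. By \eqref{lyap}, the sets $\cE\cap\{\ell<c\}$ with $\operatorname{dist}(c,\mathbb Z)\ge\frac14$ are invariant under the backward flow.

\subsection{Coordinates at a positive saddle}

\begin{lemm}\label{l:box}
Let $K=K_j$ be a positive saddle and $0<m_0<r_K/2$. There are $\theta\in(0,\frac12)$ and coordinates $(y_1,y_2,p)$ on $S^*M$, centered at $K$, such that for all small $d>0$ the following holds on the closure of $\cQ:=\{|y_1|,|y_2|,|p|<d\}$:
\begin{equation}\label{box}
\begin{gathered}
Xy_1=\lambda y_1,\qquad Xy_2=-\mu y_2,\qquad \{|\xi|y_2,y_1\}>0,\qquad |\ell-j|<\tfrac14,\\
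0<m_0a<\theta\lambda,\qquad m_0a<\mu-a,
\end{gathered}
\end{equation}
with smooth $\lambda,\mu$. The backward trajectory of each point of $\Sigma\cap\overline\cQ\cap\{y_2\ne0\}$ enters $U_{j-1}$.
\end{lemm}
\begin{proof}
The saddle persists on nearby level sets of $p$, and its local invariant manifolds depend smoothly on the level. Choose coordinates in which the stable ones fill $\{y_1=0\}$ and the unstable ones fill $\{y_2=0\}$. This gives the first two identities.

At $K$ we have $\{p,y_1\}=\{p,y_2\}=0$. The independent vectors $H_p,H_{y_1},H_{y_2}$ cannot span an isotropic space, so $\{y_2,y_1\}\ne0$ there, and we fix the sign of $y_2$ to make it positive. By Lemma~\ref{l:sign}, $\mu-a=\lambda$ at $K$. So \eqref{box} holds near $K$ if $m_0/r_K<\theta<\frac12$.

A point of $\Sigma\cap\overline\cQ$ has $\alpha$-limit set $K_i$ with $i\le j$. Since $\ell$ increases strictly along the unstable separatrices, $W^u(K)\cap\overline\cQ\subset\{y_2=0\}$ for small $d$. Thus $i<j$ when $y_2\ne0$.
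\end{proof}

For each positive saddle $K_j$ we fix such a box, with $m_0=r_{K_j}/4$. By compactness we can decrease $\delta$ so that $\delta\le d/4$ and
\begin{equation}\label{back}
\begin{gathered}
\text{backward trajectories from $\cE\cap\cQ\cap\{|y_2|>d/4\}$ enter $U_{j-1}$,}\\
\text{backward trajectories from $\cE\cap U_j$ enter $U_{j-1}\cup\cQ$.}
\end{gathered}
\end{equation}

\section{Resolvent estimates}

Unless stated otherwise $z=\omega+i\eta$ with $|\omega|\le\delta$, $0<\eta\le1$. We put $R(z):=(P-z)^{-1}$; by ellipticity it preserves $C^\infty(M)$.

A \emph{family} is a collection of pairs $(u,z)$ with $u\in C^\infty(M)$ bounded in some $H^{-N}$. We write $O(1)$ for quantities bounded over the family. For open $U\subset S^*M$, the notation $u\in\cB^s(U)$ means that $\|Au\|_s=O(1)$ for each $A\in\Psi^0$ with $\WF(A)\subset U$. Homogeneous symbols are cut off near $\xi=0$. We use a quantization which takes real symbols to symmetric operators and satisfies $\Op(1)=I$, $\WF(\Op(g))\subset\supp g$.

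\subsection{Radial estimates}

Let $Z\in\Psi^{-1}$ have principal symbol $-iq/|\xi|$ with $q\in C^\infty(S^*M;\mathbb R)$, and put $F:=(P+Z-z)u$. We use the elliptic and propagation estimates \cite[Theorems E.33, E.47]{book}, which are uniform in $z$ \cite[\S3.1]{DZ}:
\begin{itemize}
\item if $F\in\cB^s(U)$, then $u\in\cB^s(U\cap\{|p|>\delta\})$;
\item if $F\in\cB^{s+1}(U)$ and $u\in\cB^s(V)$, then $u\in\cB^s$ near every point whose backward trajectory reaches $V$ without leaving $U$.
\end{itemize}
The next two lemmas are the standard commutator argument, in the form we need.

\begin{lemm}\label{l:comm}
Let $g,h$ be real symbols, homogeneous of degrees $m$ and $2m$. Put $G:=\Op(g)$ and let $B\in\Psi^0$ be elliptic on $\supp g\cup\supp h$. Suppose that $u\in\cB^{m-\frac12}(V)$ and that, for some $c>0$,
\begin{equation}\label{symb}
|\xi|gH_pg-qg^2\le-2cg^2+h\quad\text{outside a compact subset of }V.
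\end{equation}
Then
\[
c\|Gu\|_{-\frac12}^2+\eta\|Gu\|_0^2\le c^{-1}\|GF\|_{\frac12}^2+\langle\Op(h/|\xi|)u,u\rangle+C\|Bu\|_{m-1}^2+O(1).
\]
\end{lemm}
\begin{proof}
Since $P=P^*$,
\[
\Im\langle GF,Gu\rangle=\Im\langle G([G,P]+GZ)u,u\rangle-\eta\|Gu\|_0^2 .
\]
The imaginary part of $G([G,P]+GZ)\in\Psi^{2m-1}$ has principal symbol $gH_pg-qg^2/|\xi|$. Inequality \eqref{symb} holds everywhere once a suitable symbol supported in $V$ is added on the right, and that symbol contributes $O(1)$. Now apply the microlocal sharp G\aa rding inequality and the Cauchy--Schwarz inequality.
\end{proof}

Take $Z=0$, $h=0$ and $\supp g\subset V$, so that \eqref{symb} is automatic. Interpolating between the two terms on the left of the resulting estimate, we get for $0<\sigma\le\frac12$
\begin{equation}\label{eta}
u\in\cB^{\sigma-\frac12}(V),\quad (P-z)u\in\cB^{\sigma+\frac12}(V)\quad\Longrightarrow\quad \eta^{\frac12-\sigma}u\in\cB^0(V).
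\end{equation}

\begin{lemm}\label{l:rad}
Let $0\le i<j\le n$ and $m\in\mathbb R$. Suppose that some $\rho>0$, homogeneous of degree $1$, satisfies
\[
m|\xi|H_p\log\rho-q<0\quad\text{on }\cE\cap\{i+\tfrac14\le\ell\le j+\tfrac34\}.
\]
If $F\in\cB^{m+\frac12}(U_j)$ and $u\in\cB^{m-\frac12}(U_i)$, then $u\in\cB^{m-\frac12}(U_j)$.
\end{lemm}
\begin{proof}
Take $0\le\chi\in C_c^\infty((i+\frac14,j+\frac34))$, equal to $1$ on $[i+\frac12,j+\frac14]$ and nonincreasing to the right of that interval. By \eqref{lyap}, $g:=\chi(\ell)\rho^m$ satisfies \eqref{symb} with $h=0$ and $V=U_i\cup(U_j\cap\{|p|>\delta\})$. Let $B$ be elliptic on $\supp g$, with $\WF(B)\subset U_j$. Lemma~\ref{l:comm} gives $\|Gu\|_{-\frac12}\le C\|Bu\|_{m-1}+O(1)$.

Each point of $U_j$ lies in $V$ or flows backward, within $U_j$, into $\{g\ne0\}$. Propagation, applied to $u/(1+\|Gu\|_{-\frac12})$, gives
\[
\|Bu\|_{m-\frac12}\le C\|Gu\|_{-\frac12}+O(1)\le C\|Bu\|_{m-1}+O(1).
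\]
By interpolation with $H^{-N}$ the last norm can be absorbed, so $\|Bu\|_{m-\frac12}=O(1)$.
\end{proof}

For $Z=0$ and $i=j-1$, the lemma applies with any $m>0$ if $K_j$ is negative and with any $m<0$ if $K_j$ is positive. These two ranges cannot be combined along a retrograde connection.

\subsection{Estimates at a positive saddle}\label{s:saddle}

We first show that $m>0$ is possible at a positive saddle, at the price of one derivative.

\begin{lemm}\label{l:high}
Let $m_0,\cQ$ be as in Lemma~\ref{l:box}, with $\delta\le d/4$. If $f:=(P-z)u\in\cB^{m_0+\frac32}(\cQ)$ and $u\in\cB^{m_0+\frac12}(\cQ\cap\{|y_2|>d/4\})$, then $u\in\cB^{m_0-\frac12}(\cQ)$.
\end{lemm}
\begin{proof}
Let $W=W^*\in\Psi^1$ have principal symbol $|\xi|y_2$ on $\cQ$, and take $Z$ with $q=\mu-a$ on $\cQ$. Since $H_p(|\xi|y_2)=-qy_2$, there is $R_1\in\Psi^{-1}$ with
\begin{equation}\label{W}
(P+Z-z)W=W(P-z)+R_1\quad\text{microlocally on }\cQ.
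\end{equation}
It suffices to show, for every $m\le m_0$, that $u,Wu\in\cB^{m-1}(\cQ)$ implies $u,Wu\in\cB^{m-\frac12}(\cQ)$. Under this hypothesis the terms containing $B$ in Lemma~\ref{l:comm} are $O(1)$.

Put $V:=\cQ\cap\{\max(|y_2|,|p|)>d/4\}$. By assumption and ellipticity, $u,Wu\in\cB^{m-\frac12}(V)$. Let $\chi:=\chi_0(y_1)\chi_0(y_2)\chi_0(p)$, where $0\le\chi_0\in C_c^\infty((-d,d))$, $s\chi_0'(s)\le0$, and $\chi_0=1$ on $[-d',d']$ for an arbitrary $d'\in(d/2,d)$. Then $X\chi\le0$ outside the compact subset
\[
V_0:=\supp\chi\cap\{\max(|y_2|,|p|)\ge d/3\}
\]
of $V$. Put $g_0:=|\xi|^m\chi$, $G_0:=\Op(g_0)$ and $\mathbf n:=\|G_0u\|_{-\frac12}$.

\smallskip\noindent
\emph{Step 1: $Wu$ is controlled by $u$.} Outside $V_0$ we have $|\xi|g_0H_pg_0-qg_0^2\le(ma-q)g_0^2$, and $ma-q<0$ by \eqref{box}. Lemma~\ref{l:comm} for $Wu$, together with \eqref{W}, gives
\begin{equation}\label{s1}
\|G_0Wu\|_{-\frac12}\le C\|G_0(Wf+R_1u)\|_{\frac12}+O(1)\le C\mathbf n+O(1).
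\end{equation}

\smallskip\noindent
\emph{Step 2: $u$ is controlled by its mass near $y_1=0$.} For small $\tau>0$ put $g_\tau:=(y_1^2+\tau^2)^{-\theta/2}g_0$. From now on $c,C,C_0$ are independent of $\tau$, while $O_\tau(1)$ may depend on it. Outside $V_0$,
\[
|\xi|g_\tau H_pg_\tau\le\Big(ma-\theta\lambda\frac{y_1^2}{y_1^2+\tau^2}\Big)g_\tau^2 .
\]
By \eqref{box} the bracket is at most $-2c<0$ when $|y_1|\ge C_0\tau$. Take $0\le\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-C_0,C_0]$. Take a cutoff $\chi_1$ supported in the box of size $d/2$ and equal to $1$ on the box of size $d/3$. If $C_0\tau<d/3$, then $g_\tau$ satisfies \eqref{symb} with $q$ replaced by $0$ and
\[
h=C\tau^{-2\theta}\psi(y_1/\tau)\chi_1^2|\xi|^{2m}.
\]
Since $g_0\le Cg_\tau$, Lemma~\ref{l:comm} and the sharp G\aa rding inequality give
\begin{equation}\label{s2}
\mathbf n^2\le C\tau^{-2\theta}\big\langle\Op\big(\psi(y_1/\tau)\chi_1^2|\xi|^{2m-1}\big)u,u\big\rangle+O_\tau(1).
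\end{equation}

\smallskip\noindent
\emph{Step 3: the uncertainty principle.} Put $v:=\Op(\chi_1|\xi|^{m-\frac12})u$. Then $\|v\|_{-\frac12}=O(1)$. As $G_0$ is elliptic on $\supp\chi_1$, \eqref{s1} gives $\|v\|_0+\|Wv\|_0\le C\mathbf n+O(1)$. Let
\[
A_\tau:=\Op\Big(\chi\int_0^{y_1}\psi(s/\tau)\,ds\Big).
\]
Its symbol is bounded by $C\tau$, so $\|A_\tau v\|_0\le C\tau\|v\|_0+O_\tau(1)$. On $\supp\chi_1$ the principal symbol of $i[W,A_\tau]$ is $\psi(y_1/\tau)\{|\xi|y_2,y_1\}\ge c\psi(y_1/\tau)$. Hence the pairing in \eqref{s2} is at most
\[
C\langle i[W,A_\tau]v,v\rangle+O_\tau(1)\le 2C\|Wv\|_0\|A_\tau v\|_0+O_\tau(1).
\]
We conclude that $\mathbf n^2\le C\tau^{1-2\theta}\mathbf n^2+O_\tau(1)(1+\mathbf n)$. Since $\theta<\frac12$, fixing a small $\tau$ gives $\mathbf n=O(1)$. With \eqref{s1}, and since $d'$ was arbitrary, this completes the induction.
\end{proof}

A wave which has already passed one positive saddle may have no derivative to spare. We therefore interpolate Lemma~\ref{l:high} with the estimate below the threshold, using an auxiliary damped operator.

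\begin{lemm}\label{l:low}
Let $K_j$ be a positive saddle. For each $\alpha>0$ there is $\beta\in(0,\alpha]$ such that
\[
(P-z)u\in\cB^{\alpha+\frac12}(U_j),\quad u\in\cB^{\alpha-\frac12}(U_{j-1})\quad\Longrightarrow\quad u\in\cB^{\beta-\frac12}(U_j).
\]
\end{lemm}
\begin{proof}
We may assume that $\alpha\le1$. With $m_0,\cQ$ as in \eqref{back}, put
\[
\vartheta:=\frac{\alpha+\gamma}{m_0+1+\gamma},\qquad \beta:=\alpha-\vartheta=-\gamma+\vartheta(m_0+\gamma)<m_0,
\]
where $\gamma>0$ is so small that $\beta>0$.

\smallskip\noindent
\emph{Step 1: the damped operator.} Let $\mathcal S:=\cE\cap\{|\ell-j|\le\frac12\}$ and $\rho':=e^{-C\ell}|\xi|$. By \eqref{lyap}, $H_p\rho_+>0$ on $\mathcal S$ and, for large $C$, $H_p\rho'<0$ on $\mathcal S\cap\{\ell\le j-\frac14\}$. So we can choose $q\ge0$, vanishing near $\mathcal S$, such that
\begin{equation}\label{q}
\begin{aligned}
-\gamma|\xi|H_p\log\rho_+-q&<0&&\text{on }S^*M,\\
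(m_0+1)|\xi|H_p\log\rho'-q&<0&&\text{on }\cE\cap\{\ell\le j-\tfrac14\}.
\end{aligned}
\end{equation}
Let $T\in\Psi^{-\gamma}$ be invertible, with principal symbol $\rho_+^{-\gamma}$. Put
\[
Z:=-i\Op(q/|\xi|)-iC_1T^{-1}\Pi_1T,
\]
where $\Pi_1$ is a finite rank spectral projector of $\jD$. The imaginary part of $T(P+Z)T^{-1}$ has order $-1$, and its principal symbol is $|\xi|^{-1}$ times the first expression in \eqref{q}. For large $C_1$ and $\Pi_1$, G\aa rding's inequality gives
\[
\Im\langle T(P+Z)T^{-1}v,v\rangle\le-2c\|v\|_{-\frac12}^2+C\|v\|_{-1}^2-C_1\|\Pi_1v\|_0^2\le-c\|v\|_{-\frac12}^2 .
\]
So $T(P+Z-z)T^{-1}$ is invertible on $L^2$. By ellipticity $R_Z:=(P+Z-z)^{-1}$ exists on every $H^s$, and uniformly in $z$,
\begin{equation}\label{i0}
\|R_Z\|_{H^{1/2-\gamma}\to H^{-1/2-\gamma}}\le C.
\end{equation}

\smallskip\noindent
\emph{Step 2: high regularity.} We claim that for every family $v$,
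\begin{equation}\label{i1}
(P+Z-z)v\in\cB^{m_0+\frac32}(\{\ell<j+\tfrac14\})\quad\Longrightarrow\quad v\in\cB^{m_0-\frac12}(\cQ).
\end{equation}
Indeed, $v\in\cB^{m_0+\frac12}(U_{j-1})$ by \eqref{q} and Lemma~\ref{l:rad} with $i=0$. By \eqref{back}, propagation and ellipticity, $v\in\cB^{m_0+\frac12}(\cQ\cap\{|y_2|>d/4\})$. Since $\WF(Z)\cap\cQ$ is disjoint from $\cE$, ellipticity also gives $Zv\in\cB^{m_0+\frac32}(\cQ)$. Now Lemma~\ref{l:high} applies.

\smallskip\noindent
\emph{Step 3: interpolation.} Let $A\in\Psi^0$ with $\WF(A)\subset\cQ$. By \eqref{i0} and \eqref{i1}, the operators $AR_Z:H^{m_0+\frac32}\to H^{m_0-\frac12}$ are uniformly bounded. Interpolating with \eqref{i0}, with parameter $\vartheta$, we get
\begin{equation}\label{i2}
\|AR_Z\|_{H^{\alpha+1/2}\to H^{\beta-1/2}}\le C .
\end{equation}

Now let $u$ be as in the statement. The set $\WF(Z)\cap\{\ell<j+\frac12\}$ is contained in $U_{j-1}\cup(U_j\setminus\cE)$, where $u\in\cB^{\alpha-\frac12}$. Hence $F=(P+Z-z)u\in\cB^{\alpha+\frac12}(\{\ell<j+\frac12\})$. Take $A'\in\Psi^0$ with $\WF(A')\subset\{\ell<j+\frac12\}$ and $A'=I$ microlocally on $\{\ell<j+\frac14\}$, and write
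\[
u=R_ZA'F+v,\qquad (P+Z-z)v=(I-A')F .
\]
By \eqref{i0}, $v$ is a family. The two terms are in $\cB^{\beta-\frac12}(\cQ)$ by \eqref{i2} and \eqref{i1} respectively. The second line of \eqref{back}, propagation and ellipticity finish the proof.
\end{proof}

Going through the critical elements in order gives a global estimate.

\begin{lemm}\label{l:glob}
For each $\alpha>0$ there is $\beta\in(0,\alpha]$, equal to $\alpha$ if there is no retrograde connection, with the following property. Let $\gamma>0$ and let $u$ be a family such that $f=(P-z)u$ satisfies
\begin{equation}\label{in}
f\in\cB^{\alpha+\frac12}(U_J),\qquad \|f\|_{\frac12-\gamma}=O(1).
\end{equation}
Then
\begin{equation}\label{out}
u\in\cB^{\beta-\frac12}(U_J),\qquad \|u\|_{-\frac12-\gamma}=O(1).
\end{equation}
\end{lemm}
\begin{proof}
For $j=1,\dots,J$ use Lemma~\ref{l:rad} with $\rho=\rho_-$, $m>0$, if $K_j$ is negative, and Lemma~\ref{l:low} otherwise. Only the latter lowers the exponent. Then use Lemma~\ref{l:rad} with $i=J$, $j=n$, $\rho=\rho_+$ and $m=-\gamma$.
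\end{proof}

\subsection{Regularity of null solutions}

If $v,v'\in H^{-\frac12}$ and $(P-\omega)v,\ (P-\omega)v'\in H^{\frac12}$, then
\begin{equation}\label{sym}
\langle(P-\omega)v,v'\rangle=\langle v,(P-\omega)v'\rangle .
\end{equation}
To see this, replace $v$ by $e^{-h\jD}v$. The commutators $[P,e^{-h\jD}]$ are bounded in $\Psi^{-1}$, and as $h\to0$ they tend to $0$ strongly as operators $H^{-\frac12}\to H^{\frac12}$.

The first part of the next lemma is a finite regularity version of \cite[Lemma 3.1]{DZ}.

\begin{lemm}\label{l:null}
Let $|\omega|\le\delta$, $e\in\mathcal D'(M)$ and $(P-\omega)e=0$. If $e\in H^s$ microlocally on $U_J$ for some $s>-\frac12$, then $e\in\cN_\omega$. If there is no retrograde connection, then $\cN_\omega\subset C^\infty(M)$.
\end{lemm}
\begin{proof}
For $m\ne0$ and $0<\tau\le1$ let $w_\tau(\rho)$ be the primitive of $\rho^{2m-1}e^{-\tau\rho}$ which vanishes at $0$ if $m>0$ and at $\infty$ if $m<0$. These are symbols of order $2m$ uniformly in $\tau$, and each is a constant plus a symbol of order $-\infty$.

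Suppose that $e\in H^{m-1}$ with $m\le s+\frac12$, $m\neq0$. The operator $G_\tau:=\Op(w_\tau(\rho_+))$ is a constant plus a smoothing operator, so $\langle i[P,G_\tau]e,e\rangle=0$. Modulo a bounded set in $S^{2m-2}$, the symbol of $i[P,G_\tau]$ is $w_\tau'(\rho_+)H_p\rho_+$. By \eqref{lyap} this is at least $cw_\tau'(\rho_+)$ outside a compact subset of $U_J\cup\{|p|>\delta\}$, and on that open set $e\in H^{m-\frac12}$. The sharp G\aa rding inequality therefore bounds $\|\Op(w_\tau'(\rho_+)^{1/2})e\|_0$ uniformly in $\tau$. Thus $e\in H^{m-\frac12}$. Iterating, while avoiding $m=0$, we get $e\in H^s$.

For the second statement let $e\in\cN_\omega\cap H^{m-1}$ with $m>0$. Take $\chi$ increasing from $0$ to $1$, with $\supp\chi'\subset(J+\frac14,J+\frac34)$, and put
\[
k_\tau:=\chi(\ell)w_\tau(\rho_+)-(1-\chi(\ell))w_\tau(\rho_-).
\]
As $K_1,\dots,K_J$ are negative and $w_\tau\ge0$, \eqref{lyap} gives $H_pk_\tau\ge c|\xi|^{2m-1}e^{-C\tau|\xi|}$ on $\cE$. Each $\Op(k_\tau)$ is in $\Psi^0$, so \eqref{sym} with $v=\Op(k_\tau)e$, $v'=e$ gives $\langle[P,\Op(k_\tau)]e,e\rangle=0$. As before $e\in H^{m-\frac12}$, and we iterate.
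\end{proof}

\begin{lemm}\label{l:nec}
If $e\in\cN_\omega\cap H^{\beta-\frac12}$, $0<\beta\le\frac12$, and $f\in C^\infty(M)$, then
\[
|\langle f,e\rangle|\le C\eta^{\frac12+\beta}\big(1+\|R(\omega+i\eta)f\|_0\big),\qquad 0<\eta\le1.
\]
\end{lemm}
\begin{proof}
For $u=R(z)f$ we have $\eta\|u\|_1\le\|(P-z)\jD u\|_0\le\|f\|_1+C\|u\|_0$. By interpolation, $\|u\|_{\frac12-\beta}\le C\eta^{\beta-\frac12}(1+\|u\|_0)$. It remains to note that $\langle f,e\rangle=-i\eta\langle u,e\rangle$.
\end{proof}

\subsection{Limiting absorption principle}

Until the end of \S\ref{s:asy} we assume that $\cN=\{0\}$. We will use the identity
\begin{equation}\label{flux}
\eta\|R(z)f\|_0^2=\Im\langle R(z)f,f\rangle .
\end{equation}

\begin{lemm}\label{l:lap}
If $\delta$ is small enough, then for all $\alpha,\gamma>0$ and every family $f$ satisfying \eqref{in}, the functions $u=R(z)f$ satisfy \eqref{out}.
\end{lemm}
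\begin{proof}
By Lemma~\ref{l:glob} it suffices to bound $\|u\|_{-N}$ for one $N>\frac12+\gamma$. Suppose that this norm tends to infinity along a sequence, and apply Lemma~\ref{l:glob} to $u/\|u\|_{-N}$. Along a subsequence $z$ converges, and $u/\|u\|_{-N}$ converges in $H^{-N}$ to some $e\ne0$ which is in $H^{\beta-\frac12}$ on $U_J$. The limit $\omega_*$ of $z$ satisfies $(P-\omega_*)e=0$, so it is real. By Lemma~\ref{l:null}, $e\in\cN_{\omega_*}$. It is therefore enough to show that $\cN_\omega=\{0\}$ for small $\omega$.

Apply the same argument to sequences with $\Re z\to0$ and $\|f\|_1\le1$. Since $\cN_0=\{0\}$, it shows that $R(z):H^1\to H^{-2}$ is uniformly bounded when $|\Re z|$ is small. For such $z$ and smooth $f$, \eqref{flux} gives $\|R(z)f\|_0=O(\eta^{-1/2})$. By Lemma~\ref{l:nec}, $\cN_\omega$ is orthogonal to $C^\infty(M)$, hence trivial.
\end{proof}

Our assumptions are invariant under $P\mapsto-P$. We fix $\delta$ so that Lemma~\ref{l:lap} holds for both operators.

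\begin{lemm}\label{l:hold}
There is $\sigma_0\in(0,\infty]$, infinite if there is no retrograde connection, such that for $f\in C^\infty(M)$ and noninteger $\sigma\in(0,\sigma_0)$ the limits $R(\omega\pm i0)f$, $|\omega|<\delta$, exist in $H^{-\frac12-\sigma}$. They are attained locally uniformly, and are locally of H\"older class $C^\sigma$ in $\omega$ with values in that space.
\end{lemm}
\begin{proof}
By symmetry we consider the upper half-plane only. By the Hardy--Littlewood lemma, a holomorphic function with values in a Banach space is $C^\sigma$ up to the real axis if its $k$th derivative is $O(\eta^{\sigma-k})$ for some integer $k>\sigma$. So it suffices to prove, for one such $k$, that
\begin{equation}\label{der}
\|R(z)^{k+1}f\|_{-\frac12-\sigma}\le C\eta^{\sigma-k}.
\end{equation}
By Lemma~\ref{l:lap} and \eqref{flux}, $\|R(z)f\|_0\le C\eta^{-\frac12}$.

Suppose first that there is no retrograde connection. Then $\eta^{\frac12}R(z)f$ is bounded in $L^2$ and lies in $\cB^s(U_J)$ for all $s$. Applying Lemma~\ref{l:lap} $k$ times gives $\|R(z)^{k+1}f\|_{-k}\le C\eta^{-\frac12}$. We also have $\|R(z)^{k+1}f\|_0\le C\eta^{-k-\frac12}$. For $k\ge\sigma+\frac12$, interpolation gives \eqref{der}.

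In general, $R(z)f\in\cB^{\beta-\frac12}(U_J)$ for some $\beta\in(0,\frac12]$ independent of $f$. Let $0<\sigma<\beta$, and let $g$ range over smooth functions with $\|g\|_{\frac12+\sigma}\le1$. Lemma~\ref{l:lap} and \eqref{flux} for $-P$ show that $R(\bar z)g$ is bounded in $H^{-\frac12-\sigma}$ and that $\|R(\bar z)g\|_0\le C\eta^{-\frac12}$. Apply Lemma~\ref{l:rad} to $-P$, with $\ell$ replaced by $n+1-\ell$ and with $i=0$, $j=n-J$, $\rho=\rho_+$, $m=\sigma$. It gives $R(\bar z)g\in\cB^{\sigma-\frac12}(U')$, where $U':=\{\ell>J+\frac14\}$. By \eqref{eta},
\[
\eta^{\frac12-\sigma}R(z)f\in\cB^0(U_J),\qquad \eta^{\frac12-\sigma}R(\bar z)g\in\cB^0(U').
\]
Choose $A=A^*\in\Psi^0$ with $\WF(A)\subset U_J$ and $\WF(I-A)\subset U'$. Then
\[
|\langle R(z)^2f,g\rangle|\le\|AR(z)f\|_0\|R(\bar z)g\|_0+\|R(z)f\|_0\|(I-A)R(\bar z)g\|_0\le C\eta^{\sigma-1},
\]
which is \eqref{der} with $k=1$.
\end{proof}

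\section{Lagrangian structure of the profile}\label{s:lag}

Here we prove parts (2) and (3) of Theorem~\ref{t:1}. We use the family $u=R(i\eta)f$ with $f\in C^\infty(M)$ fixed. Microlocal bounds on it pass to the limit $-u_\infty$. Since $\Re z=0$, we may decrease $\delta$ freely.

\begin{proof}[Proof of part (2)]
As $Pu_\infty=-f$, the profile is smooth off $\Sigma$. Let $K_1,\dots,K_{J_0}$ be the unreachable elements. They are negative, so Lemma~\ref{l:rad} gives $u\in\cB^s(U_{J_0})$ for all $s$. Every point of $\Sigma\setminus\Gamma^+$ flows backward into $U_{J_0}$, and hence $\WF(u_\infty)\subset\Gamma^+$.

Let $K_1,\dots,K_{J_1}$ be the elements other than sinks. Lemmas~\ref{l:rad} and~\ref{l:low} give $u\in\cB^{\beta-\frac12}(U_{J_1})$ for some $\beta>0$. Every point of $\Sigma$ outside the sinks flows backward into $U_{J_1}$, so propagation gives the second claim.
\end{proof}

\begin{proof}[Proof of part (3)]
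The stable separatrices of $K$ come from sources, so we may number the elements so that $K=K_{J+1}$. Then $u\in\cB^s(U_J)$ for all $s$. Take any $m_0\in(0,r_K/2)$ and a box $\cQ$ from Lemma~\ref{l:box}. By that lemma, $u\in\cB^s(\cQ\cap\{|y_2|>d/4\})$ for all $s$. We claim that
\begin{equation}\label{Wk}
W^ku\in\cB^{m_0-\frac12}(\cQ),\qquad k\ge0 .
\end{equation}
For $k=0$ this is Lemma~\ref{l:high}. Iterating \eqref{W} we get, microlocally on $\cQ$,
\[
(P+kZ-z)W^k=W^k(P-z)+\sum_{l<k}R_{kl}W^l,\qquad R_{kl}\in\Psi^{-1}.
\]
If \eqref{Wk} holds for all $l<k$, then $(P+kZ-z)W^ku\in\cB^{m_0+\frac12}(\cQ)$. For $m\le m_0$ we have $ma-k(\mu-a)<0$ on $\overline\cQ$. So Lemma~\ref{l:comm}, with $g_0$ and $V$ from the proof of Lemma~\ref{l:high}, improves $W^ku\in\cB^{m-1}(\cQ)$ to $W^ku\in\cB^{m-\frac12}(\cQ)$. This proves \eqref{Wk}.

In $\cQ$ we have $\Lambda_K=\{y_2=p=0\}$. So a first order operator whose principal symbol vanishes on $\Lambda_K$ has there the form $B_1W+B_2\jD P+B_3$, with $B_i\in\Psi^0$. This class is closed under commutators, so in a product of such operators the factors $\jD P$ can be moved to the right. By \eqref{Wk} and $Pu_\infty\in C^\infty$, every such product maps $u_\infty$ into $H^{m_0-\frac12}$ on $\cQ$. By the definition of Lagrangian distributions \cite[Definition 25.1.1]{H4}, $u_\infty\in I^{-m_0}(M;\Lambda_K)$ microlocally on $\cQ$.

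Finally let $\widetilde P:=\jD^{1/2}P\jD^{1/2}$ and $w:=\jD^{-1/2}u_\infty$. Then $\widetilde Pw\in C^\infty$, so $w-e^{-is\widetilde P}w\in C^\infty$ for all $s$. Now $e^{-is\widetilde P}$ is a Fourier integral operator of order $0$ associated to the Hamiltonian flow of $|\xi|p$. That flow preserves $\Lambda_K$, and the images of $\Lambda_K\cap\cQ$ cover $\Lambda_K$. Hence the same regularity holds near every point of $\Lambda_K$.
\end{proof}

\section{An asymptotic result}\label{s:asy}

Let $\varphi$ be as in Theorem~\ref{t:1}, with $\supp\varphi\subset(-\delta,\delta)$. For $|\omega|<\delta$ put
\[
E(\omega):=\frac1{2\pi i}\big(R(\omega+i0)-R(\omega-i0)\big)f,\qquad \nu(\omega):=\langle E(\omega),f\rangle .
\]
By Lemma~\ref{l:hold} and Stone's formula, the spectral measure of $f$ has the H\"older continuous density $\nu$ on $(-\delta,\delta)$, and $2\pi\nu(0)=c_f$. Moreover
\[
u_\varphi(t):=\varphi(P)u(t)=-i\int_0^te^{-i\tau P}\varphi(P)f\,d\tau,\qquad e^{-i\tau P}\varphi(P)f=\widehat{\varphi E}(\tau).
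\]
H\"older continuity of $E$ alone would cost a logarithm here, because of the sharp cutoff in time. We avoid that loss by also using the $L^2$ norm.

\begin{lemm}\label{l:asy}
For $-\frac12-\sigma_0<s\le0$ and $1\le t<t'\le2t$,
\[
\|u_\varphi(t')-u_\varphi(t)\|_s\le C_st^{s+\frac12}.
\]
\end{lemm}
\begin{proof}
Write $s=-\vartheta(\frac12+\sigma)$ with $0\le\vartheta<1$ and a noninteger $\sigma\in(0,\sigma_0)$. Take a Whitney partition of unity on $(t,t')$. Its members have the form $\psi((\tau-\tau_0)/T)$ and are supported in $(t,t')$. The functions $\psi$ form a bounded set in $C_c^\infty(\mathbb R)$, and $T$ takes each of the values $2^{-l}(t'-t)$, $l\ge0$, a bounded number of times. It suffices to estimate
\[
I:=\int\psi\Big(\frac{\tau-\tau_0}T\Big)\widehat{\varphi E}(\tau)\,d\tau
=\int e^{-i\tau_0\omega}\,T\hat\psi(T\omega)\,\varphi(\omega)E(\omega)\,d\omega .
\]
The spectral theorem gives $\|I\|_0^2=\int T^2|\hat\psi(T\omega)|^2\varphi^2\nu\,d\omega\le CT$.

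Take $\kappa$ with $\hat\kappa\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and put $\kappa_t(\omega):=t\kappa(t\omega)$. The Fourier transform of $\kappa_t*(\varphi E)$ vanishes on $(t,t')$, so we may replace $\varphi E$ by $\varphi E-\kappa_t*(\varphi E)$ in $I$. By Lemma~\ref{l:hold} and Taylor's formula, this difference is $O(t^{-\sigma})$ in $H^{-\frac12-\sigma}$, uniformly in $\omega$. Thus $\|I\|_{-\frac12-\sigma}\le Ct^{-\sigma}$.

By interpolation, $\|I\|_s\le CT^{(1-\vartheta)/2}t^{-\vartheta\sigma}$. The sum over the partition is a geometric series, bounded by $Ct^{(1-\vartheta)/2-\vartheta\sigma}=Ct^{s+\frac12}$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

We use three direct consequences of \eqref{eq}. The last one holds because $[\jD^k,P]\in\Psi^{k-1}$.
\begin{gather}
\eta\int_0^\infty e^{-\eta t}u(t)\,dt=-R(i\eta)f,\label{abel}\\
\partial_t\|u(t)\|_0^2=2\Im\langle f,u(t)\rangle,\label{en}\\
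\|u(t)\|_k\le t\|f\|_k+C\int_0^t\|u(\tau)\|_{k-1}\,d\tau.\label{gr}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Sum Lemma~\ref{l:asy} over the intervals $[2^lt,2^{l+1}t]$, $l\ge0$. It follows that $u_\varphi(t)$ has a limit $u_\varphi(\infty)$ in $H^{-\frac12-}$, and that $\epsilon(t):=u_\varphi(t)-u_\varphi(\infty)$ satisfies the bound in \eqref{dec}. By \eqref{abel},
\[
u_\varphi(\infty)=-\lim_{\eta\to0+}R(i\eta)\varphi(P)f=u_\infty+P^{-1}(1-\varphi(P))f .
\]
Since $u(t)-u_\varphi(t)=(e^{-itP}-1)P^{-1}(1-\varphi(P))f$, we obtain \eqref{dec}.

Parts (2) and (3) were proved in \S\ref{s:lag}, so it remains to prove (1). The difference $u-u_\varphi$ is bounded in $L^2$, and
\[
\|u_\varphi(t)\|_0^2=\int\frac{4\sin^2(t\omega/2)}{\omega^2}\varphi^2\nu\,d\omega=2\pi\nu(0)t+o(t).
\]
This gives the asymptotics of the energy. Next,
\begin{equation}\label{up}
\|u(t)\|_s\le C_st^{s+\frac12},\qquad s>-\tfrac12,\quad t\ge1 .
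\end{equation}
For $s\le0$ this follows by summing Lemma~\ref{l:asy} over dyadic subintervals of $[1,t]$. For $s>0$ it follows from \eqref{gr} and interpolation. If $c_f>0$ and $s\neq0$, choose $s'>-\frac12$ with $ss'<0$ and interpolate $\|u(t)\|_0$ between $H^s$ and $H^{s'}$. Then \eqref{up} for $s'$ gives $\|u(t)\|_s\ge ct^{s+\frac12}$ for large $t$.

Finally, $\epsilon(t)=\lim_{\eta\to0+}e^{-itP}R(i\eta)\varphi(P)f$ in $\mathcal D'(M)$, while $u(2t)=-2ie^{-itP}P^{-1}\sin(tP)f$ is smooth. Hence
\[
\langle\epsilon(t),u(2t)\rangle=2it\int\frac{\sin t\omega}{t\omega}\,\frac{\varphi(\omega)\nu(\omega)}{\omega-i0}\,d\omega=-c_ft+o(t).
\]
Here the principal value integral tends to $0$ by dominated convergence, since $\nu$ is H\"older continuous. If $c_f>0$, then \eqref{up} with $s=\frac12+\sigma$ gives $\|\epsilon(t)\|_{-\frac12-\sigma}\ge ct^{-\sigma}$ for large $t$.
\end{proof}

Adding to $\epsilon(t)$ a term bounded in $L^2$ changes the last pairing by $O(t^{1/2})$. So the rate cannot be improved by a different choice of $b(t)$.

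\begin{proof}[Proof of Theorem~\ref{t:2}]
(1) This follows from Lemmas~\ref{l:null} and~\ref{l:hold}. The kernel is finite dimensional because it is a closed subspace of $L^2$ contained in $H^1$.

(2) If $\|u(t)\|_0=o(t^{\frac12+\beta})$, then $\|R(i\eta)f\|_0=o(\eta^{-\frac12-\beta})$ by \eqref{abel}, contradicting Lemma~\ref{l:nec}. So the energy is not $O(t)$, and by \eqref{en} the pairing $\langle f,u(t)\rangle$ is unbounded.

(3) We perturb the operator \eqref{exa} by smoothing terms. On functions of $x_1$ alone,
\[
Lw=-i\cos x_2\,\big(-2\sin x_1\,w'+(\tfrac12-\cos x_1)w\big).
\]
On $|x_1|<1$ the bracket vanishes, in the sense of distributions, for $w_0:=|\tan(x_1/2)|^{1/4}|\sin x_1|^{-1/2}$. This function is $|x_1|^{-1/4}$ times a smooth positive function. Put $w:=\chi w_0$, where $\chi\in C_c^\infty((-1,1))$ equals $1$ near $0$. Then $Lw$ is smooth, and integration in $x_2$ shows that $\langle Lw,w\rangle=0$. Thus $e_0:=\jD^{1/2}w$ satisfies
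\[
e_0\in H^{-\frac14-}\setminus L^2,\qquad f_0:=P_0e_0\in C^\infty,\qquad \langle e_0,f_0\rangle=0 .
\]
Choose $h\in C^\infty$ with $\langle e_0,h\rangle=1$, and put $P':=P_0-\langle\cdot,h\rangle f_0-\langle\cdot,f_0\rangle h$. Then $P'$ is self-adjoint and $P'e_0=0$.

For a smoothing operator $S$ and $\tau\in\mathbb R$, let $\cN^\tau$ be the space $\cN$ of $P'+\tau S^*S$. If $v\in\cN^\tau$ and $v'\in\cN^{\tau'}$, then \eqref{sym} for $P'$ gives $(\tau-\tau')\langle Sv,Sv'\rangle=0$. Since $L^2$ is separable, $\cN^\tau\subset\ker S$ for all but countably many $\tau$.

Taking $S=e^{-\jD}(I-\langle\cdot,h\rangle e_0)$ we obtain $P_1$ with $\cN=\mathbb Ce_0$. Zero is not an eigenvalue of $P_1$, since $e_0\notin L^2$.

Taking $S=e^{-\jD}$ we obtain $P_2$ with $\cN=\{0\}$. Let $P=P_2$ and $f:=P_2e_0\in C^\infty$. By Lemmas~\ref{l:lap} and~\ref{l:null}, $u_\infty+e_0\in\cN$. So $u_\infty=-e_0$, and $c_f=0$ by \eqref{sym}. The function $\varphi(P)f$ is smooth, because the Sobolev norms of $e^{-itP}f$ grow polynomially, as in \eqref{gr}. If \eqref{dec} held for some $\sigma>1$, then \eqref{en} applied to $u_\varphi$ would give
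\[
\partial_t\|u_\varphi(t)\|_0^2=2\Im\langle\varphi(P)f,u_\varphi(\infty)\rangle+O(t^{-\sigma}).
\]
The constant term vanishes because $c_f=0$. So $u_\varphi(t)$ would be bounded in $L^2$, forcing $u_\infty\in L^2$. This is a contradiction.
\end{proof}

\noindent\textbf{Remark.} Let $M$ have any dimension. Assume \eqref{assP} and, instead of \eqref{assX}, the existence of an escape function $k$. Then $h:=k/|\xi|$ satisfies $Xh=H_pk-ah>0$ on $\Sigma\cap\{|h|\le c\}$ for small $c>0$. Let $\ell$ be a smooth function of $h$, equal to $1$ for $h\le-c$ and to $2$ for $h\ge c$, with positive derivative in between. Choose $\phi$ with $e^\phi=|h|$ on $\{|h|\ge c\}$, and put $\rho_\pm=e^{\phi\pm C\ell}|\xi|$ with $C$ large. Then \eqref{lyap} holds with $n=2$, the index $1$ being negative and the index $2$ positive. Without retrograde connections, our proofs of \eqref{dec}, of Theorem~\ref{t:1}(1) and of Theorem~\ref{t:2}(1) use nothing about the flow or the dimension beyond \eqref{lyap}. So these statements hold in the setting of \cite{C}, with $\sigma_0=\infty$.

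\end{document}
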